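\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf A short proof of the Stokes conjecture with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\te}{\theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\mcs}{\mathcal{S}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\maketitle

\begin{abstract}
Varvaruca proved that a symmetric, locally monotone extreme gravity wave with vorticity has a corner of $120^\circ$ or a horizontal tangent at a stagnation point, and that the corner occurs when the vorticity is nonnegative near the surface. We give a short self-contained proof for the same class of weak solutions. After one energy estimate, the angle is read off from a single test function. No blow-up limit is taken, so there is no limiting problem to solve. The argument extends to waves without symmetry, and it requires a sign of the vorticity only on the surface itself.
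\end{abstract}

\section{Introduction}

The subject of this article is the shape of a steady two-dimensional gravity wave near a point of its surface where the fluid is at rest relative to the wave.

In coordinates which travel with the wave, the fluid fills a domain $\Om$ between a flat bed $\mcb_F:=\{Y=F\}$ and a free surface $\mcs=\{(u(s),v(s)):s\in\R\}$. Given constants $g,B>0$ and a vorticity function $\gamma$, the stream function $\psi$ solves
\begin{subequations}\label{pb}
\begin{align}
&\Delta\psi=-\gamma(\psi)\quad\text{in }\Om,\label{pb1}\\
&0\le\psi\le B\ \text{ in }\Om,\qquad \psi=B\ \text{ on }\mcb_F,\qquad\psi=0\ \text{ on }\mcs,\label{pb2}\\
&|\nabla\psi|^2+2gY=Q\quad\text{on }\mcs.\label{pb3}
\end{align}
\end{subequations}
A point of $\mcs$ with $2gY=Q$ is a \emph{stagnation point}, and a wave which has one is called \emph{extreme}. The \emph{Stokes conjecture} \cite{S} asserts that $\mcs$ has a corner of $120^\circ$ at such a point.

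For $\gamma\equiv0$ the conjecture was settled by Amick, Fraenkel and Toland \cite{AFT} and by Plotnikov \cite{P}. The first result with vorticity is due to Varvaruca \cite[Theorem 5.2]{V}, and it is the theorem reproved here. His proof uses Hardy spaces to interpret \eqref{pb3} and passes to a blow-up limit. The limiting free-boundary problem is then converted by conformal mapping into a nonlinear integral equation, to which the uniqueness theorem of \cite{V06} is applied.

The work closest to ours is that of Varvaruca and Weiss \cite{VW1,VW2}, who removed the integral equation. For solutions which are stationary under domain variations, they prove a monotonicity formula of the type introduced in \cite{W}. They go on to show that blow-up sequences converge strongly to homogeneous limits, to classify these limits together with the limits of the rescaled fluid domains, and to recover the shape of the curve from the resulting densities. When $\gamma(0)=0$, they exclude a horizontal tangent by means of a frequency formula. Their results need neither symmetry nor monotonicity of $\mcs$, and have recently been extended within the same framework in \cite{DPY,DY}.

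We keep the energy identity which underlies the monotonicity formula, and replace the whole blow-up analysis by one integration by parts. In Section 2 we write $\psi=\sqrt{2g}\,r^{3/2}U(t,\te)$, where $r=e^t$ is the distance to the stagnation point and $\te$ is the angle from the downward vertical. Up to an exponentially small term, \eqref{pb} becomes
\[
U_{tt}+3U_t+U_{\te\te}+\tfrac94U=0,\qquad\text{with } U=0,\ \ |\nabla U|^2=\cos\te\ \text{ on the surface}.
\]
In Section 3 we multiply by $U_t$ and find that $U_t$ is square integrable. In Section 4 we multiply instead by $\cos\frac32\te$ and a cut-off function of $t$. Only terms containing $U_t$ survive in the interior. Hence the integral of
\[
\cos\tfrac32\te\,\sqrt{\cos\te}
\]
along the surface, over any window of fixed length in $t$, tends to zero with a smooth weight as $t\to-\infty$. For a symmetric wave this leaves only $|\te|\to\pi/3$, which is the corner, and $|\te|\to\pi/2$, which is the horizontal tangent. This gives Theorem \ref{sto}. Cutting off the same kind of test function in $\te$ removes the symmetry assumption (Theorem \ref{nosym}). The only results quoted in the proofs are the two classical facts in the Appendix.

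Several ingredients come from earlier work. Theorem \ref{energy} is the integrated form of the monotonicity formula \cite[Theorem 3.4]{VW2}. The recovery of the Bernoulli condition from a sharp gradient bound follows an idea of \cite{V}, as does the use of connectedness of the set of limiting angles. The barrier in Proposition \ref{flat} is a variant of the use made in \cite{V} of Oddson's lemma \cite{O}. Testing against a harmonic function of negative degree is the device behind Carleman's formula in function theory, and a lower bound for $\Delta\psi$ along the surface serves to exclude cusps in \cite[Lemma 4.4]{VW1}. Our contribution is to obtain the angle directly from such a test.

We make essential use of the local monotonicity of $\mcs$ assumed in \cite{V}, and so do not recover the full generality of \cite{VW2}. The existence of extreme waves, a separate topic of \cite{V}, is not discussed.

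\section{The weak formulation at a stagnation point}

Our assumptions are those of \cite[Section 5]{V}. After a translation, the stagnation point is the origin, so that $Q=0$ and $F<0$. Let $\gamma\in C^1([0,B])$. By an \emph{extreme wave} we mean a pair $(\mcs,\psi)$, periodic in $X$, where $\mcs\subset\{Y\le0\}$ is a locally rectifiable curve through the origin, $\psi$ is Lipschitz on $\overline\Om$ and satisfies \eqref{pb2}, and
\begin{equation}\label{weak}
\int_\Om\nabla\psi\cdot\nabla\zeta=\int_\Om\gamma(\psi)\zeta-\int_\mcs(-2gY)^{1/2}\zeta\,d\ell
\quad\text{for all }\zeta\in C^1_0(\{Y>F\}).
\end{equation}
Here $d\ell$ is arclength. By (A1) in the Appendix, $\psi\in C^2(\Om)$ and \eqref{pb1} holds pointwise. We assume throughout that
\begin{subequations}\label{hyp}
\begin{align}
&s\mapsto(u(s),v(s))\text{ is injective},\quad u(0)=v(0)=0,\quad u\text{ is nondecreasing},\label{h1}\\
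&v\text{ is nondecreasing on }[s_-,0]\text{ and nonincreasing on }[0,s_+],\label{h2}\\
&\psi_Y<0\quad\text{in }\Om,\label{h3}\\
&\tfrac12|\nabla\psi|^2+gY+\int_0^\psi\gamma(z)\,dz-\varpi\psi\le0\quad\text{in }\Om,\label{h4}
\end{align}
\end{subequations}
for some $s_-<0<s_+$, where $\varpi:=\frac12\max\{0,\max\gamma\}$. The last condition is the hypothesis $T[\psi]\le0$ of \cite{V}. From \eqref{h3} and \eqref{h4} we shall use only that
\begin{equation}\label{grad}
\psi>0\quad\text{and}\quad|\nabla\psi|^2\le-2gY+C\psi\quad\text{in }\Om.
\end{equation}
The letter $C$ stands for constants which depend only on the wave.

We work in the conformal coordinates $(t,\te)$ given by
\[
X=e^t\sin\te,\qquad Y=-e^t\cos\te.
\]

\begin{lemma}\label{geo}
There exist $t_0<\log|F|$ and uniformly continuous functions $\te_\pm$ on $(-\infty,t_0)$, with $0\le\pm\te_\pm\le\pi/2$ and $\te_-<\te_+$, such that in the punctured disc $\{t<t_0\}$ the domain $\Om$ corresponds to
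\[
\mcg:=\{(t,\te):t<t_0,\ \te_-(t)<\te<\te_+(t)\},
\]
and the parts of $\mcs$ where $\pm s>0$ correspond to the graphs $\Sigma_\pm$ of $\te_\pm$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{geo}]
By \eqref{h1} and periodicity, a small closed disc about the origin meets $\partial\Om$ only in the arc $s_-<s<s_+$. Let $e^{t_0}$ be its radius. Let $Z\ne Z'$ lie on the same half of this arc, with $Z$ between $0$ and $Z'$. Both coordinates are monotone there, so
\[
(Z'-Z)\cdot Z\ge0.
\]
This implies that $|Z'|>|Z|$, and hence each half is the graph of a function $\te_\pm(t)$. The same inequality now reads $\cos(\te_\pm(t')-\te_\pm(t))\ge e^{-|t'-t|}$, which gives uniform continuity. The bounds on $\te_\pm$ follow from \eqref{h1} and \eqref{h2}. Finally, the arc divides the disc into two parts, and $\Om$ occupies the one below it.
\end{proof}

Let $\Sigma:=\Sigma_-\cup\Sigma_+$, which is locally rectifiable, and define $U$, $f$ and $q$ by
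\[
\psi=\sqrt{2g}\,e^{3t/2}U,\qquad f:=\frac{e^{t/2}\gamma(\psi)}{\sqrt{2g}},\qquad q:=\sqrt{\cos\te}.
\]
Then $U=0$ on $\Sigma$ and $f\in L^1(\mcg)\cap L^\infty(\mcg)$. On $\mcg$ and $\Sigma$, derivatives, area and arclength refer to the variables $(t,\te)$.

\begin{proposition}\label{cyl}
The functions $U$ and $\nabla U$ are bounded, and in $\mcg$
\begin{gather}
(U_t+\tfrac32U)^2+U_\te^2\le\cos\te+Ce^{t/2}U,\label{bd}\\
\Delta U+3U_t+\tfrac94U+f=0.\label{eq}
\end{gather}
If $\phi\in C^1(\R^2)$ vanishes for $t$ outside a compact subset of $(-\infty,t_0)$, then
\begin{equation}\label{id}
\int_\Sigma q\phi\,d\ell=\int_\mcg\Big[(3U_t+\tfrac94U+f)\phi-\nabla U\cdot\nabla\phi\Big].
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{cyl}]
Relations \eqref{bd} and \eqref{eq} are \eqref{grad} and \eqref{pb1} in the new variables. Since $\psi$ is Lipschitz and vanishes at the origin, $e^{t/2}U$ is bounded. By \eqref{bd}, $U_\te$ is bounded. Hence so is $U$, which vanishes on $\Sigma$, and then so is $U_t$.

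In \eqref{weak} take $\zeta=e^{-3t/2}\phi$, cut off in $\te$ outside $[-\pi/2,\pi/2]$. This gives
\[
\int_\mcg\Big[(U_t+\tfrac32U)(\phi_t-\tfrac32\phi)+U_\te\phi_\te\Big]=\int_\mcg f\phi-\int_\Sigma q\phi\,d\ell.
\]
The first product equals $U_t\phi_t-3U_t\phi-\frac94U\phi+\frac32(U\phi)_t$. Its last term has integral zero because $U=0$ on $\Sigma$, and \eqref{id} follows.
\end{proof}

\section{An a priori estimate on the stream function}

The estimate of this section says that $\psi$ is close, in the mean, to being homogeneous of degree $3/2$.

\begin{theorem}\label{energy}
The function $U_t$ belongs to $L^2(\mcg)$.
\end{theorem}

Since $\nabla U$ is not known to be continuous up to $\Sigma$, we integrate by parts on translates of $\Sigma_\pm$. For a function $V$ on $\mcg$ and small $\ep>0$, let
\[
V^\ep(t,\te_\pm(t)):=V(t,\te_\pm(t)\mp\ep).
\]
Let ${\bf n}=(n_1,n_2)$ be the outward unit normal to $\mcg$, defined almost everywhere on $\Sigma$. Let $\eta=\eta(t)\ge0$ belong to $C^1_0((-\infty,t_0))$. If $V\in C^1(\mcg;\R^2)$ is bounded and has bounded divergence, then Green's theorem (A2), applied between the graphs of $\te_-+\ep$ and $\te_+-\ep$, shows that
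\begin{equation}\label{green}
\int_\mcg\dv(\eta V)=\lim_{\ep\to0}\int_\Sigma\eta\,V^\ep\cdot{\bf n}\,d\ell.
\end{equation}
The Bernoulli condition is available in the following form.

\begin{lemma}\label{trace}
As $\ep\to0$, $(\nabla U)^\ep\to-q{\bf n}$ in $L^2(\Sigma,\eta\,d\ell)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{trace}]
Write $p^\ep:=(\nabla U)^\ep$. By \eqref{green} with $V=\nabla U$, together with \eqref{eq} and \eqref{id} with $\phi=\eta$,
\[
\int_\Sigma\eta\,(q+p^\ep\cdot{\bf n})\,d\ell\to0.
\]
Since $|U^\ep|\le C\ep$, we see from \eqref{bd} that $|p^\ep|\le q_\ep:=q+C\sqrt\ep$. Therefore
\[
|p^\ep+q_\ep{\bf n}|^2\le2q_\ep(q_\ep+p^\ep\cdot{\bf n})\le C(q_\ep+p^\ep\cdot{\bf n}),
\]
the last bracket being nonnegative. It remains to integrate against $\eta\,d\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
Consider the bounded vector field
\[
V=(V_1,V_2):=\tfrac12\big(|\nabla U|^2+\cos\te-\tfrac94U^2\big)(1,0)-U_t\nabla U.
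\]
By \eqref{eq},
\[
\dv V=-U_t(\Delta U+\tfrac94U)=3U_t^2+fU_t.
\]
By Lemma \ref{trace}, $V^\ep\cdot{\bf n}\to q^2n_1-q^2n_1=0$ in $L^1(\Sigma,\eta\,d\ell)$. Thus \eqref{green} becomes
\[
3\int_\mcg\eta U_t^2=-\int_\mcg\eta fU_t-\int_\mcg\eta'V_1.
\]
If $0\le\eta\le1$ and $\int|\eta'|\,dt\le2$, the right-hand side is at most $C$. Letting such functions $\eta$ increase to $1$ completes the proof.
\end{proof}

\section{On the Stokes conjecture}

We can now prove \cite[Theorem 5.2]{V}. In its last assertion, the hypothesis that $\gamma\ge0$ on an interval $[0,\delta]$ is weakened to $\gamma(0)\ge0$.

\begin{theorem}\label{sto}
Let $(\mcs,\psi)$ be an extreme wave satisfying \eqref{hyp}, with $\mcs$ symmetric about the line $X=0$. Then
\[
\text{either}\quad\lim_{s\to0\pm}\frac{v(s)}{u(s)}=\mp\frac1{\sqrt3}
\qquad\text{or}\quad\lim_{s\to0\pm}\frac{v(s)}{u(s)}=0.
\]
If $\gamma(0)\ge0$, then the first alternative holds.
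\end{theorem}

\begin{remark}{\rm
The second alternative does occur when $\gamma(0)<0$, as observed in \cite{V}. An example is $\gamma\equiv-2$, $\psi=Y^2$, $\mcs=\{Y=0\}$, $F=-\sqrt B$.}
\end{remark}

Theorem \ref{sto} is a consequence of two propositions, neither of which uses symmetry.

\begin{proposition}\label{open}
As $t\to-\infty$, the opening $\te_+(t)-\te_-(t)$ tends either to $2\pi/3$ or to $\pi$.
\end{proposition}

\begin{proposition}\label{flat}
If $\gamma(0)\ge0$, then the opening does not tend to $\pi$.
\end{proposition}

One further step gives the following extension, which was conjectured in \cite[Remark 5.3]{V}. For the class of solutions considered in \cite{VW2}, it is contained in the results of that paper.

\begin{theorem}\label{nosym}
Theorem \ref{sto} remains true without the assumption of symmetry.
\end{theorem}

The rest of the section contains the proofs.

\begin{proof}[Proof of Proposition \ref{open}]
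Let $\tau_j\to-\infty$ be any sequence along which $\te_\pm(\tau_j)$ converge, with limits $\alpha_\pm$. We claim that $\alpha_+-\alpha_-\in\{2\pi/3,\pi\}$. This suffices, because the limit points of the bounded continuous function $\te_+-\te_-$ at $-\infty$ form an interval.

Let $\eta\ge0$ be a $C^1$ function with integral $1$ and support in $[-\delta,\delta]$, where $\delta>0$ is chosen below. For $\beta\in\R$, put
\[
\eta_j(t):=\eta(t-\tau_j),\qquad h(\te):=\cos\tfrac32(\te-\beta).
\]
Since $h''=-\frac94h$ and $U=0$ on $\Sigma$, for each $t$ we have
\begin{equation}\label{cancel}
\int_{\te_-(t)}^{\te_+(t)}\big(\tfrac94Uh-U_\te h'\big)\,d\te=-\int_{\te_-(t)}^{\te_+(t)}(Uh')_\te\,d\te=0.
\end{equation}
Hence \eqref{id} with $\phi=\eta_jh$ reduces to
\begin{equation}\label{key}
\int_\Sigma\eta_jhq\,d\ell=\int_\mcg\big[(3U_t+f)\eta_j-U_t\eta_j'\big]h\ \longrightarrow\ 0\quad\text{as }j\to\infty.
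\end{equation}
The convergence follows from the Cauchy--Schwarz inequality, since $U_t$ and $f$ are in $L^2(\mcg)$ and the window $|t-\tau_j|\le\delta$ moves off to $-\infty$.

Suppose that the claim is false, and take $\beta=(\alpha_++\alpha_-)/2$. Since $\alpha_+-\alpha_-$ lies in $[0,\pi]$ and differs from $2\pi/3$,
\[
c:=h(\alpha_+)=h(\alpha_-)=\cos\tfrac34(\alpha_+-\alpha_-)\ne0.
\]
Since it also differs from $\pi$, one of $\cos\alpha_\pm$ is positive. By the uniform continuity of $\te_\pm$, we can choose $\delta$ so small that, for all large $j$ and $|t-\tau_j|\le\delta$, we have $h/c\ge1/2$ on both graphs $\Sigma_\pm$ and $q\ge\delta$ on one of them. As $d\ell\ge dt$ on each graph,
\[
\frac1c\int_\Sigma\eta_jhq\,d\ell\ge\frac\delta2,
\]
which contradicts \eqref{key}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
Suppose that the opening tends to $\pi$, so that $\te_\pm\to\pm\pi/2$. Write $r=e^t$. For small $\rho$, the sector $\{0<r\le\rho,\ |\te|\le2\pi/5\}$ lies in $\Om$. Since $\gamma(0)\ge0$, we have $\Delta\psi\le K\psi$ for some $K>0$. The function
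\[
b:=r^{5/4}(1+r)\cos\tfrac54\te
\]
vanishes on the sides of the sector. If $\rho$ is small enough, then in the sector, with the Laplacian taken in $(X,Y)$,
\[
\Delta b=\tfrac72r^{1/4}\cos\tfrac54\te\ge Kb.
\]
As $\psi>0$ on the closed arc $r=\rho$, there exists $\kappa>0$ such that $w:=\psi-\kappa b$ is nonnegative on the whole boundary of the sector. Since $\Delta w\le Kw$, there is no negative interior minimum, and so $w\ge0$. Thus $\psi(0,-r)\ge\kappa r^{5/4}$ for $r<\rho$. This is impossible, because $\psi\le Cr^{3/2}$ by Proposition \ref{cyl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sto}]
By symmetry $\te_-=-\te_+$, so Proposition \ref{open} shows that either $\te_\pm\to\pm\pi/3$ or $\te_\pm\to\pm\pi/2$. Since $v/u=-\cot\te_\pm$ for $\pm s>0$ small, these are the two stated alternatives. Proposition \ref{flat} excludes the second when $\gamma(0)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nosym}]
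If the opening tends to $\pi$, then $\te_\pm\to\pm\pi/2$. By Propositions \ref{open} and \ref{flat}, it therefore remains to show that $\alpha_+-\alpha_-=2\pi/3$ implies $\alpha_-=-\alpha_+$, in the notation of the proof of Proposition \ref{open}.

Take $\beta<\alpha_+$ so close to $\alpha_+$ that $\beta>\alpha_-$ and $h(\alpha_-)<0$. Then take $\delta$ so small that, for large $j$ and $|t-\tau_j|\le\delta$, we have $\te_-(t)<\beta<\te_+(t)$ and $h(\te_-(t))<0$. Apply \eqref{id} with $\phi=\eta_jh\chi$, where $\chi(\te)$ decreases smoothly from $1$ to $0$ across a short interval about $\beta$. The integral \eqref{cancel} is replaced by $\int(Uh'-U_\te h)\chi'\,d\te$, which tends to $U_\te(t,\beta)$ as the interval shrinks. The remaining interior terms are estimated as in \eqref{key}. Hence, as $j\to\infty$,
\[
\int_{\Sigma_-}\eta_jhq\,d\ell=\int_\R\eta_j(t)\,U_\te(t,\beta)\,dt+o(1).
\]
The integrand on the left has one sign and $d\ell\ge dt$, while $U_\te(t,\beta)^2\le\cos\beta+Ce^{t/2}$ by \eqref{bd}. Letting $j\to\infty$ and then $\delta\to0$, we obtain
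\[
|h(\alpha_-)|\sqrt{\cos\alpha_-}\le\sqrt{\cos\beta}.
\]
As $\beta\to\alpha_+$ we have $h(\alpha_-)\to-1$, and so $\cos\alpha_-\le\cos\alpha_+$. The reflected wave gives the opposite inequality. Thus $\alpha_-=-\alpha_+$, as required.
\end{proof}

\section{Appendix}

The following two classical results were used above.

\medskip\noindent
(A1) If $w$ is continuous in an open subset of $\R^2$ and its distributional Laplacian is locally Lipschitz, then $w$ is of class $C^2$. This follows from \cite[Lemma 4.2]{GT} and Weyl's lemma.

\medskip\noindent
(A2) If $\mathcal D$ is the interior of a rectifiable Jordan curve and $V$ is a $C^1$ vector field in a neighbourhood of $\overline{\mathcal D}$, then $\int_{\mathcal D}\dv V=\int_{\partial\mathcal D}V\cdot{\bf n}\,d\ell$. See, for example, \cite{JN}.

\end{document}
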